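\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm{d}}
\def\g{\mathfrak{g}}
\def\D{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title[Nonintegrability of general analytic unfoldings]
{Nonintegrability of general analytic unfoldings of fold-Hopf and double-Hopf bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The truncated normal forms of fold-Hopf and double-Hopf bifurcations are known to be nonintegrable, in the sense of Bogoyavlenskij, for most parameter values. We prove nonintegrability of the full systems, at fixed parameter values and with arbitrary higher-order terms. Near a fold-Hopf point in any dimension, under explicit conditions on its 2-jet, every holomorphic vector field whose two equilibria are nonresonant is meromorphically nonintegrable. In a generic unfolding this leaves out only countably many curves. In dimension three we also treat resonant equilibria and obtain open sets of nonintegrable systems. For double-Hopf points we prove a similar result away from four lines and one explicit, possibly empty, double sector. No particular solution is assumed: integrability itself is shown to force an invariant curve, whose variational equations then give a contradiction.
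\end{abstract}

\maketitle

\section{Introduction}

At a fold-Hopf or double-Hopf bifurcation, a fast rotation is coupled to a slow nonlinear motion with two amplitudes \cite{GH,Ku}. In complex coordinates the truncated normal form of the fold-Hopf bifurcation reads
\begin{equation}\label{fH}
\begin{split}
&\dot z=\mu+z^2+sy_1y_2,\\
&\dot y_1=(\nu+i\omega+(\alpha+i\beta)z)y_1,\qquad
\dot y_2=(\nu-i\omega+(\alpha-i\beta)z)y_2,
\end{split}
\end{equation}
and that of the double-Hopf bifurcation reads
\begin{equation}\label{dH}
\begin{split}
&\dot w_j=(\nu_j+i\omega_j+c_{j1}u_1+c_{j2}u_2)w_j,\\
&\dot w_j^*=(\nu_j-i\omega_j+\bar c_{j1}u_1+\bar c_{j2}u_2)w_j^*,
\qquad u_j=w_jw_j^*,\quad j=1,2.
\end{split}
\end{equation}
The real phase spaces are given by $z\in\R$, $y_2=\bar y_1$ and by $w_j^*=\bar w_j$. We use the following notion of integrability \cite{B}.

\begin{definition}[Bogoyavlenskij]
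A holomorphic vector field $X$ on a domain $U\subset\C^n$ is \emph{meromorphically integrable on $U$} if, for some $q\ge1$, there are meromorphic vector fields $Y_1=X,Y_2,\dots,Y_q$ and meromorphic functions $I_1,\dots,I_{n-q}$ on $U$ such that
\begin{enumerate}
\item[\rm(i)] $[Y_j,Y_l]=0$ and $Y_jI_l=0$ for all $j,l$;
\item[\rm(ii)] $Y_1\wedge\dots\wedge Y_q\not\equiv0$ and $\d I_1\wedge\dots\wedge\d I_{n-q}\not\equiv0$.
\end{enumerate}
\end{definition}

Yagasaki \cite{Y18} showed that \eqref{fH} is nonintegrable for almost all values of its coefficients. Acosta-Hum\'anez and Yagasaki \cite{AY} weakened his conditions and obtained a similar result for \eqref{dH} with real $c_{jl}$. Both papers apply the Morales--Ramis theory \cite{MRS}, in the form of Ayoul and Zung \cite{AZ}, along an explicit invariant axis or plane. At the bifurcation point itself, Yagasaki later proved real-analytic nonintegrability of general three- and four-dimensional systems \cite{Y23a} and meromorphic nonintegrability of the truncations \cite{Y23b}. These results leave open the question that the normal forms are meant to model:
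\begin{itemize}
\item Is a system near one of these bifurcations nonintegrable, at a given parameter value, when its higher-order terms are kept?
\end{itemize}

The answer does not follow by perturbation. Higher-order terms destroy both the symmetry and the invariant axis \cite{BCS}. Nonintegrability is not an open property (Remark~\ref{rmk}). In higher dimensions one cannot pass to a center manifold, since it need not be analytic. Chaos is no substitute either. Analytically integrable geodesic flows are now known to have zero entropy \cite{CJ,LLZ}, but the Shilnikov orbits found in analytic fold-Hopf unfoldings \cite{BIS} lie in an exponentially thin wedge of parameters.

We now state our results. Let $U\subset\C^n$ be any domain containing $0$, and let $\|\cdot\|$ be the supremum norm of bounded holomorphic vector fields on $U$. We say that $X_0$ has a \emph{fold point} at $0$ if $X_0(0)=0$ and, in linear coordinates $(z,y)\in\C\times\C^{n-1}$, its linear part is $(0,Ay)$ with $A$ invertible and the coefficient of $z^2$ in $\dot z$ is $1$. Every $X$ close to $X_0$ then has two equilibria $p_\pm$ near $0$, counted with multiplicity. An equilibrium is \emph{nonresonant} if its eigenvalues are linearly independent over $\Q$.

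A fold point is a \emph{fold-Hopf point} if $A=\operatorname{diag}(i\omega,-i\omega,A')$ and $i\omega+(-i\omega)$ is the only vanishing sum of two eigenvalues of $A$, counted with multiplicity. In agreement with \eqref{fH}, let $s$ be the coefficient of $y_1y_2$ in $\dot z$. Let $2\alpha$ be the sum of the coefficients of $zy_1$ in $\dot y_1$ and of $zy_2$ in $\dot y_2$. These numbers are unaffected by changes of coordinates tangent to the identity. Put $\Z_{\le2}=\{2,1,0,-1,\dots\}$.

\begin{theorem}\label{thm:fH}
Let $n\ge3$, and let $X_0$ have a fold-Hopf point with $s\ne0$ and $2\alpha\notin\Z_{\le2}$. There is $\eta>0$ such that, if $\|X-X_0\|<\eta$ and $p_\pm$ are nonresonant, then $X$ is not meromorphically integrable on $U$.
\end{theorem}

In dimension three most resonances can be allowed. Let $\lambda_\pm$ be the eigenvalue at $p_\pm$ near $0$, and let $\tau_\pm$ be the sum of the two eigenvalues near $i\omega$ and $-i\omega$. The functions
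\[
\mu(X)=\tfrac14\lambda_+\lambda_-,\qquad \nu(X)=\tfrac14(\tau_++\tau_-)
\]
are holomorphic in $X$, and for \eqref{fH} they equal $\mu$ and $\nu$. For $n=3$ we consider the following condition on the eigenvalues $\lambda_1\approx0$, $\lambda_2\approx i\omega$, $\lambda_3\approx-i\omega$.
\begin{enumerate}
\item[(W)] At both $p_+$ and $p_-$, every relation $m_1\lambda_1+m_2\lambda_2+m_3\lambda_3=0$ with $m\in\Z^3\setminus\{0\}$ has $m_2=m_3$ and $|m_2|\ge2$.
\end{enumerate}

\begin{theorem}\label{thm:res}
Let $n=3$ and let $X_0$ be as in Theorem~$\ref{thm:fH}$. There are $\eta,C>0$ such that, if $\|X-X_0\|<\eta$, condition {\rm(W)} holds and $|\nu(X)|>C|\mu(X)|$, then $X$ is not meromorphically integrable on $U$.
\end{theorem}

For a real system with $\mu(X)<0$ the equilibria are real, and (W) says only that $\tau_\pm/\lambda_\pm\notin\Z$. Theorem~\ref{thm:res} thus gives open sets of real vector fields, adjacent to $X_0$, in which nothing is integrable. The method also applies to folds of codimension one.

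\begin{theorem}\label{thm:fold}
Let $n\ge2$, and let $X_0$ have a fold point. Suppose that no smooth holomorphic invariant curve through $0$ is tangent to the $z$-axis. Then the conclusion of Theorem~$\ref{thm:fH}$ holds.
\end{theorem}

The hypothesis means that the formal center manifold diverges, as it does for $\dot z=z^2$, $\dot y=y-z^2$.

Finally, let $n=4$, and let $X_0$ be real with eigenvalues $\pm i\omega_1,\pm i\omega_2$ at $0$, where $\omega_j>0$ and $2\omega_1/\omega_2,\,2\omega_2/\omega_1\notin\Z$. A polynomial change of coordinates brings every nearby real $X$ to the form \eqref{dH} up to $O(|w|^4)$, with coefficients depending on $X$. Let $a_{jl}=\re c_{jl}$ for $X_0$, assume $a_{11}a_{22}\ne0$, and put
\[
b=a_{12}/a_{22},\qquad c=a_{21}/a_{11},\qquad \delta=(\nu_1^2+\nu_2^2)^{1/2}.
\]
Let $\delta>0$ be small, and let the slope $\nu_2/\nu_1$ stay away from $0$ and $\infty$. Then the return map to $\{w_j=\sqrt\delta\}$ has two fixed points near the $w_j^*$-axis (Section~6). They correspond to a separatrix of the equilibrium and to the $j$-th Hopf cycle, which may be complex. We call $X$ \emph{nonresonant} if at each of these four points the three multipliers are multiplicatively independent. Let $J=[c,1/b]$ if $b,c<0$ and $bc\ge1$, and $J=\emptyset$ otherwise.

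\begin{theorem}\label{thm:dH}
Suppose that $b,c\notin\Z_{\le2}$, and let $K\subset\R$ be a compact set disjoint from $\{0,1,\omega_2/\omega_1\}\cup J$. There is $\eta>0$ such that, if $X$ is real and nonresonant, $\|X-X_0\|<\eta$ and $\nu_2/\nu_1\in K$, then $X$ is not meromorphically integrable on $U$.
\end{theorem}

\begin{corollary}\label{cor}
Consider an analytic two-parameter family of vector fields on $U$ through $X_0$.
\begin{enumerate}
\item[\rm(i)] Let $X_0$ be as in Theorem~$\ref{thm:fH}$, with $i\omega$ and the eigenvalues of $A'$ independent over $\Q$ (this is automatic for $n=3$). Let $(\mu,\nu)$ be coordinates on the parameter plane. Then the small parameter values with an integrable field lie on countably many analytic curves.
\item[\rm(ii)] Let $X_0$ and $K$ be as in Theorem~$\ref{thm:dH}$, with $\omega_1/\omega_2\notin\Q$. Let the family be real, with coordinates $(\nu_1,\nu_2)$. Then the same holds for the small parameter values with $\nu_2/\nu_1\in K$.
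\end{enumerate}
\end{corollary}

As in \cite{Y18,AY}, all these statements concern a complex domain. We do not decide the remaining resonant values, nor the double-Hopf sector $\nu_2/\nu_1\in J$.

The proofs run as follows. In a suitable direction of complex time, the two equilibria near a fold are always joined by a normally hyperbolic orbit. In general this orbit is singular at its ends. We show that integrability forces it to extend to a holomorphic disc through both equilibria, of size independent of the parameters. Along this disc the symmetries satisfy linear differential equations, which survive the limit $X\to X_0$ and there contradict $s\neq0$.

Some ingredients come from earlier work. The comparison of local objects at two merging singular points is the confluence method of Glutsyuk \cite{G}. Bounded solutions on domains such as ours appear in the work of Rousseau and Teyssier \cite{RT} and Klime\v s \cite{Kl}. Lemma~\ref{lem:nr} is a simple case of the principle that symmetries make normalizations converge \cite{BW,Z}. Equation \eqref{beq} below is the counterpart of the third-order variational equation in \cite{AY}.

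Section~2 collects four lemmas. Section~3 constructs the invariant disc and proves Theorem~\ref{thm:fold}. Theorems~\ref{thm:fH}, \ref{thm:res} and \ref{thm:dH} are proved in Sections~4, 5 and 6, and Corollary~\ref{cor} in Section~7.

\section{Symmetries of integrable systems}

If a meromorphic vector field commutes with $X$, then the set where it is holomorphic is invariant under the local flow of $X$. The same is true for a field invariant under a biholomorphism. We use this repeatedly.

\begin{lemma}\label{lem:nr}\
\begin{enumerate}
\item[\rm(i)] Let $X$ be meromorphically integrable on $U$, and let $p\in U$ be a nonresonant equilibrium. Then $q=n$. The space $\g=\operatorname{span}_\C(Y_1,\dots,Y_n)$ consists of fields holomorphic near $p$, and in suitable holomorphic coordinates $\xi$ at $p$ it is spanned by the fields $\xi_j\partial_{\xi_j}$.
\item[\rm(ii)] Let $p$ be a fixed point of a biholomorphism $g$, with multiplicatively independent multipliers. Then every $g$-invariant meromorphic function near $p$ is constant. If a linear space $\g$ of $g$-invariant meromorphic fields spans the generic tangent space, then $\g$ has the properties in {\rm(i)}, and $g$ is diagonal in $\xi$.
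\end{enumerate}
\end{lemma}

\begin{proof}
There are formal coordinates $\xi$ in which $X$, or $g$, is linear and diagonal. The quotient field of $\C[[\xi]]$ is contained in
\[
\mathcal K=\C((\xi_1))\cdots((\xi_n)).
\]
On $\mathcal K$ the operator $X$, or $g^*$, is diagonal in the Laurent monomials, and by hypothesis only the constants are invariant. So there is no nonconstant first integral.

If $\sum h_j\xi_j\partial_{\xi_j}$ is an invariant field, then each $h_j$ is invariant, hence constant. The field is therefore a formal power series, and a meromorphic germ with this property is holomorphic. By dimension, $\g$ is the whole diagonal algebra.

In particular $\g$ contains $\sum\xi_j\partial_{\xi_j}$, which is holomorphically linearizable by Poincar\'e's theorem \cite{IY}. Its linearizing coordinates with given linear part are unique, so $\xi$ converges.
\end{proof}

In the next lemma $V\subset\C$ is a domain, and the \emph{axis} is $V\times\{0\}\subset\C\times\C^{n-1}$.

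\begin{lemma}\label{lem:zeta}
Let $E$ be a vector field, holomorphic near the axis, of the form
\[
E=y\cdot\partial_y+O(|y|)\partial_z+O(|y|^2)\cdot\partial_y .
\]
There is a unique series $\zeta=z+\zeta_1+\zeta_2+\cdots$ with $E\zeta=0$, where $\zeta_m$ is a form of degree $m$ in $y$ with coefficients holomorphic on $V$.

If $X$ commutes with $E$ and equals $F(z)\partial_z$ on the axis, then $X\zeta=F(\zeta)$. If $g$ preserves $E$ and acts on the axis by $g_0$, then $\zeta\circ g=g_0(\zeta)$.
\end{lemma}

\begin{proof}
The operator $E$ multiplies a form of degree $m$ by $m$, up to terms of higher degree. So a formal first integral of $E$ with prescribed restriction to the axis exists and is unique. In each of the two identities, both sides are first integrals of $E$ with the same restriction.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $X$ be meromorphically integrable. Any two vector fields, possibly formal, that annihilate all $I_l$ and commute with all $Y_j$ commute with each other. They also preserve the nonzero meromorphic $n$-form $\Theta$ defined by
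\[
\iota_{Y_1}\cdots\iota_{Y_q}\Theta=\d I_1\wedge\dots\wedge\d I_{n-q}.
\]
In particular, $X$ preserves $\Theta$.
\end{lemma}

\begin{proof}
Such a field is $\sum h_jY_j$ with $Y_lh_j=0$ for all $j,l$. Hence two of them have zero bracket. The statement about $\Theta$ follows from its definition.
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $L_k=F_k(z)\partial_z+M_k(z)$ on a disc $D$ centered at $0$, where the scalars $F_k$ and the matrices $M_k$ are holomorphic. Suppose that they converge locally uniformly to $F_0,M_0$, and that $0$ is the only zero of $F_0$. Let $a_k$ be holomorphic on $D$, with $L_ka_k$ locally uniformly bounded.

If $a_k$ is not locally uniformly bounded, then along a subsequence there are $N_k\to\infty$ such that $a_k/N_k$ converges to a nonzero holomorphic solution of $L_0a=0$.
\end{lemma}

\begin{proof}
Let $N_k$ be the maximum of $|a_k|$ on a fixed smaller disc centered at $0$. On compact annuli outside this disc, $|F_k|$ is bounded below for large $k$. Gronwall's inequality along radii then gives $|a_k|\le C(1+N_k)$ on each compact subset of $D$. Now apply Montel's theorem.
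\end{proof}

\section{Reduction to systems with an invariant axis}

From now on we consider sequences $X_k\to X_0$. We usually omit the index $k$, take $k$ large, and pass to subsequences without comment. A quantity is \emph{fixed} if it does not depend on $k$.

\begin{proposition}\label{prop:axis}
Let $X_0$ have a fold point, and let every $X_k$ be meromorphically integrable on $U$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $p_\pm$ are nonresonant;
\item[\rm(b)] $n=3$, the fold point is a fold-Hopf point, and {\rm(W)} holds.
\end{enumerate}
Then over a fixed disc in the $z$-plane there are holomorphic $X_k$-invariant graphs containing $p_\pm$. They converge to an $X_0$-invariant graph $y=O(z^2)$.
\end{proposition}

Theorem~\ref{thm:fold} follows at once by contradiction. The rest of this section proves the proposition.

\subsection{A connecting orbit}
Write $X=P\partial_z+Q\cdot\partial_y$. Solve $Q(z,y_*(z))=0$ and replace $y$ by $y-y_*(z)$. After a translation of $z$, the preparation theorem shows that $P(z,0)$ is a unit times
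\[
f(z)=z^2-\sigma^2,
\]
and $Q(z,0)$ is divisible by $f$. Here $p_\pm=(\pm\sigma,0)$, $\sigma\ne0$ and $\sigma\to0$.

The substitution $y=f(z)\psi$ gives $\dot z=f(z)e(z,\psi)$ with $e$ holomorphic. Dividing the vector field by $e$, we obtain
\begin{equation}\label{psi}
\frac{\d z}{\d t}=f(z),\qquad \frac{\d\psi}{\d t}=A\psi+G(z,\psi),
\end{equation}
where $A$ is the fixed matrix of $X_0$. For $X_0$ we have $y_*=O(z^2)$, so $e(0,\psi)=1$ and $G(0,\psi)=0$. Hence $e-1$, $G$ and $\partial_\psi G$ are as small as we wish on $\{|z|\le r,\ |\psi|\le1\}$, if the fixed radius $r$ is small.

The first equation has the solution $z(t)=-\sigma\coth\sigma t$, with period $\varpi=\pi i/\sigma$. It maps $\C/\varpi\Z$ bijectively onto the Riemann sphere without $\pm\sigma$, and $z(t)\approx-1/t$ for bounded $t$. In particular,
\begin{equation}\label{poles}
|z(t)|\ge r\ \Longrightarrow\ \operatorname{dist}(t,\varpi\Z)\le2/r.
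\end{equation}

We may assume that $\varpi/|\varpi|$ converges. Multiplying $X$ and $z$ by the same unimodular constant rotates $A$ and $\varpi$ and preserves our normalizations. So we may also assume that $A$ has no imaginary eigenvalue and that the limit of $\varpi/|\varpi|$ lies in the upper half-plane. (We undo this rotation at the end.)

Let $\pi_{\rm s},\pi_{\rm u}$ be the stable and unstable projections of $A$. Fix $\gamma\in(0,1)$ and $C_0,\kappa_0>0$ such that $\im\varpi\ge2\gamma|\varpi|$ and
\[
\|e^{At}\pi_{\rm s}\|+\|e^{-At}\pi_{\rm u}\|\le C_0e^{-\kappa_0\re t}
\qquad\text{if }|\im t|\le2\gamma\re t .
\]
These constants do not depend on $r$. Put $d=4/r$ and
\[
\Lambda^\mp=\{t:\pm\im t+\gamma|\re t|\le d\},\qquad
\Omega=\C\setminus\bigl(\Lambda^-\cup(\varpi+\Lambda^+)\bigr).
\]
We have $\Lambda^--\varpi\subset\Lambda^-$ and $\Lambda^++\varpi\subset\Lambda^+$. By \eqref{poles}, $|z(t)|<r$ on $\Omega$.

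The domain $\Omega$ lies between two disjoint $\gamma$-Lipschitz graphs over the real axis. It contains the line $\ell=\{\im t=\frac12\im\varpi\}$. It has two ends, $\re t\to\pm\infty$, in one of which $z(t)\to\sigma$ and in the other $z(t)\to-\sigma$.

For a bounded holomorphic function $v$ on $\Omega$ put
\[
(Tv)(t)=\int_{-\infty}^te^{A(t-t')}\pi_{\rm s}v(t')\,\d t'
-\int_t^{+\infty}e^{A(t-t')}\pi_{\rm u}v(t')\,\d t' .
\]
The integrals are taken along a $\gamma$-Lipschitz graph in $\Omega$ through $t$, for instance a convex combination of the two boundary graphs. By Cauchy's theorem and the decay of the kernels, $Tv$ does not depend on the path and is holomorphic. It solves $\d\psi/\d t=A\psi+v$, and $\|T\|\le4C_0/\kappa_0$.

For small $r$ the map $\psi\mapsto T(G(z,\psi))$ is a contraction of the unit ball. We obtain a solution $\psi(t)$ of \eqref{psi} on $\Omega$ with $|\psi|\le1$. The same bound on $T$ gives the following fact.
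\begin{enumerate}
\item[($*$)] If $B(t)$ is uniformly small, the equation $\d N/\d t=(A+B(t))N$ has no nonzero bounded solution on $\ell$.
\end{enumerate}

\subsection{The ends of the orbit}

\begin{lemma}\label{lem:ends}
There are functions $\psi_\pm$, holomorphic near $\pm\sigma$, such that $\psi(t)=\psi_\pm(z(t))$ far out in the corresponding end of $\Omega$.
\end{lemma}

By the identity theorem, it is enough to prove this along $\ell$.

\begin{proof}[Proof in case {\rm(a)}]
Let $L$ be the curve $(z(t),f(z(t))\psi(t))$, $t\in\ell$. It lies in an orbit of $X$ and tends to $p_\pm$. The slope $\chi'=\d y/\d z=2z\psi+\d\psi/\d t$ is bounded along $L$, independently of $r$.

Let $Z=Z^z\partial_z+Z^y\cdot\partial_y$ belong to the space $\g$ of Lemma~\ref{lem:nr}. It is holomorphic near $p_\pm$, hence along $L$, and so it is bounded on $L$. Since $[X,Z]=0$, its normal component $N=Z^y-\chi'Z^z$ satisfies
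\[
\frac{\d N}{\d t}=e^{-1}(\partial_yQ-\chi'\partial_yP)N .
\]
The matrix on the right is close to $A$, because $\partial_yP$ is small. By ($*$), $N=0$.

Thus all of $\g$ is tangent to $L$. Near $p_\pm$ the space $\g$ is spanned by the fields $\xi_j\partial_{\xi_j}$, so $L$ lies on a coordinate axis there. As $\chi'$ is bounded, this axis is a holomorphic graph over $z$ through $p_\pm$. It therefore has the form $y=f(z)\psi_\pm(z)$.
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
We work with the vector field $\tilde X$ of \eqref{psi}. Over each of $\pm\sigma$ it has one singular point $\tilde p_\pm$ in $\{|\psi|\le1\}$, and this is the only orbit there that stays in $\{|\psi|\le1\}$ for all real time. The substitution $y=f\psi$ is a chart of the blow-up at $p_\pm$. Hence the eigenvalues at $\tilde p_\pm$ are proportional to $\lambda_1,\lambda_2-\lambda_1,\lambda_3-\lambda_1$.

Our solution on $\ell$ is a real-time heteroclinic orbit $L$ between these points. The matrix $A$ has one stable and one unstable eigenvalue. So $L$ lies in the unstable manifold of its initial point and in the stable manifold of its final point, and both are holomorphic surfaces \cite{IY}. Call them $\Sigma_\pm$. They are transverse along $L$. Indeed, otherwise they would share a nonzero tangent vector with zero $z$-component, and its evolution would contradict ($*$).

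The form $e\Theta$, with $\Theta$ from Lemma~\ref{lem:comm}, is preserved by $\tilde X$. Write it as $\rho\,\d z\wedge\d\psi_1\wedge\d\psi_2$, so that $\tilde X\rho=-(\operatorname{div}\tilde X)\rho$. By (W) and Poincar\'e's theorem, $\tilde X$ is linearizable on $\Sigma_\pm$, with an irrational ratio of eigenvalues.

Suppose that $\rho$ restricts to a nonzero meromorphic function on $\Sigma_+$ or $\Sigma_-$. Its lowest Laurent monomial then shows that the trace at the singular point is an integer combination of the two eigenvalues tangent to the surface. This is a relation with $|m_2|=1$ or $|m_3|=1$, which (W) forbids.

So both surfaces lie in the divisor of $\rho$. By transversality, $L$ lies in the singular set of the support of this divisor, an analytic set of dimension at most one. A linear planar node with irrational ratio has no analytic invariant curves through the origin except its two axes. One axis lies in $\{z=\pm\sigma\}$, so $L$ lies in the other. That axis is a graph $\psi=\psi_\pm(z)$.
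\end{proof}

\subsection{Extension to a fixed disc}
The intersection
\[
\Omega\cap(\Omega+\varpi)=\varpi+\{t:|\im t|<\gamma|\re t|-d\}
\]
consists of two convex cones, one in each end. By Lemma~\ref{lem:ends}, $\psi(t)=\psi(t-\varpi)$ on both.

Let $\Delta=\Lambda^-\cap\Lambda^+$, a fixed rhombus, and let $t\notin\Delta+\varpi\Z$. The integers $j$ with $t\in\Omega+j\varpi$ form an interval. This interval contains the largest $j$ with $t\notin\Lambda^-+j\varpi$. Hence $\psi$ extends to a $\varpi$-periodic holomorphic function on $\C\setminus(\Delta+\varpi\Z)$, bounded by $1$.

On $\Delta$ we have $|z(t)|\ge\gamma/(2d)$. So $\psi$ is a bounded holomorphic function of $z$ on the fixed disc $|z|<\gamma/(2d)$, the singularities at $\pm\sigma$ being removable. The graph $y=f(z)\psi(z)$ is invariant and contains $p_\pm$. Montel's theorem completes the proof of Proposition~\ref{prop:axis}.\qed

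\section{Proof of Theorem~\ref{thm:fH}}

Suppose that there is a sequence $X_k\to X_0$ of integrable fields with nonresonant equilibria. Subtract from $y$ the graph given by Proposition~\ref{prop:axis}. On a fixed polydisc, over a disc $D$, we then have
\begin{equation}\label{axis}
X=(F(z)+P_1+P_2+\cdots)\partial_z+(A(z)y+Q_2+\cdots)\cdot\partial_y .
\end{equation}
Here $P_m,Q_m$ have degree $m$ in $y$, and $F$ is a unit times $z^2-\sigma^2$. All coefficients converge as $k\to\infty$. The limiting change of coordinates is tangent to the identity, so it preserves $\alpha$ and $s$.

The axis without $p_\pm$ lies in one orbit, so $\g$ is holomorphic near the whole axis. Near $p_+$ the axis is a coordinate axis of Lemma~\ref{lem:nr}, say that of $\xi_1$. Let $E\in\g$ be $\sum_{j\ge2}\xi_j\partial_{\xi_j}$ there. By analytic continuation, $E$ vanishes on the axis and its normal linear part is the identity. Lemma~\ref{lem:zeta} gives $X\zeta=F(\zeta)$ over $D$.

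Let $\D=(A(z)y)\cdot\partial_y$, and let
\[
\cL_m=F\partial_z+\D-F'
\]
act on forms of degree $m$ in $y$. The terms of degrees one and two in $X\zeta=F(\zeta)$ are
\begin{equation}\label{z12}
\cL_1\zeta_1=-P_1,\qquad
\cL_2\zeta_2=-P_2-P_1\partial_z\zeta_1-Q_2\cdot\partial_y\zeta_1+\tfrac12F''\zeta_1^2 .
\end{equation}

\begin{lemma}\label{lem:inj}
For $X_0$, the operators $\cL_1$ and $\cL_2$ have no nonzero holomorphic null vectors.
\end{lemma}

\begin{proof}
Write $\D=\D_0+z\D_1+\cdots$, and let $z^jv+z^{j+1}v'+\cdots$ be a null vector with $v\ne0$. Then $\D_0v=0$. This is impossible for $m=1$, since $A$ is invertible.

For $m=2$ the definition of a fold-Hopf point shows that $v$ is a multiple of $y_1y_2$. The next order gives $(j-2)v+\D_1v+\D_0v'=0$. The coefficient of $y_1y_2$ vanishes on the image of $\D_0$, and it equals $2\alpha$ on $\D_1(y_1y_2)$. Hence $j-2+2\alpha=0$, contrary to $2\alpha\notin\Z_{\le2}$.
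\end{proof}

By Lemmas~\ref{lem:cpt} and \ref{lem:inj}, first $\zeta_1$ and then $\zeta_2$ are locally uniformly bounded. Passing to the limit, we obtain holomorphic solutions of \eqref{z12} for $X_0$.

Now set $z=0$, where $F=F'=P_1=0$. The first equation gives $\zeta_1(0)=0$, and the second becomes $\D_0\zeta_2(0)=-P_2(0)$. The coefficient of $y_1y_2$ gives $s=0$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:res}}

Suppose that $X_k\to X_0$ are integrable and satisfy (W) and $|\nu(X_k)|>k|\mu(X_k)|$. By Proposition~\ref{prop:axis} we may again assume the form \eqref{axis}. The field $E$ need not exist now. We show instead that $X$ has a rotational symmetry along the whole axis. All series in this section are formal in $y$, with coefficients holomorphic or meromorphic in $z$.

\subsection{A rotational symmetry}
Let $R_0=y_1\partial_{y_1}-y_2\partial_{y_2}$. Near $z=\pm\sigma$ there is a change of coordinates, fixing the axis, after which $X$ commutes with $R_0$. To find it, diagonalize $A(z)$ by a gauge transformation, and then remove the terms of nonzero $R_0$-weight degree by degree. Each step is a linear equation with a regular singular point. Up to sign and an integer, its exponent is $(m_2\lambda_2+m_3\lambda_3)/\lambda_1$ with $m_2\ne m_3$. By (W) this is not an integer, so the equation has a holomorphic solution. Let $R_\pm$ denote $R_0$ written in the original coordinates.

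The fields $R_\pm$ preserve all $I_l$ and $Y_j$. To see this, use the normalized coordinates $\xi=(z\mp\sigma,y_1,y_2)$. Order the monomials of $\mathcal K$ lexicographically, comparing first the exponents of $y_2$ and then those of $y_1$. Then
\[
X=\sum_j(\lambda_j+\text{higher monomials})\,\xi_j\partial_{\xi_j},
\]
and $X$ preserves $R_0$-weights. So each nonzero weight component of $I_l$ is a first integral. Its lowest monomial $\xi^m$ satisfies $m\cdot\lambda=0$, and by (W) its weight $m_2-m_3$ is zero. The same argument applies to $Y_j$, expanded in the fields $\xi_l\partial_{\xi_l}$.

The equation $[X,R]=0$ is a triangular system of linear differential equations in $z$, singular only at $\pm\sigma$. Hence $R_\pm$ extends to $D$ slit radially from $\mp\sigma$ to the boundary. On the connected intersection of these two domains, $R_+$ and $R_-$ commute by Lemma~\ref{lem:comm}.

Their normal linear parts commute and have eigenvalues $\pm1$. After changing the sign of $R_-$ if necessary, these linear parts agree. Then $R_+-R_-$ raises the degree in $y$, so it is nilpotent modulo $|y|^N$ for every $N$. It is also semisimple there, being a difference of commuting semisimple operators. Thus $R_+=R_-$, and we obtain a field $R$ with coefficients holomorphic on $D$.

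\subsection{Uniform bounds}
Write $R=\sum_{m\ge1}(R^z_m\partial_z+R^y_m\cdot\partial_y)$ by degree in $y$, and take the terms in the order
\[
R^y_1,\quad R^z_1,\quad R^y_2,\quad R^z_2,\quad R^y_3 .
\]
Each satisfies an equation as in Lemma~\ref{lem:cpt}, whose right side involves only the preceding terms. The operator is $\cL_m$ for $R^z_m$, and $F\partial_z+[\D,\cdot\,]$ for $R^y_m$. We check that each term is bounded.

The matrix $R^y_1$ has trace $0$ and determinant $-1$. If it were unbounded, Lemma~\ref{lem:cpt} would give a nonzero nilpotent solution for $X_0$. Its lowest Taylor coefficient would be nilpotent and commute with $\operatorname{diag}(i\omega,-i\omega)$, which is impossible.

For the other four terms the limiting operators are injective. For $R^z_1$ and $R^z_2$ this is Lemma~\ref{lem:inj}. For $R^y_2$ the map $[\D_0,\cdot\,]$ is invertible. For $R^y_3$ its kernel is spanned by $y_1y_2\,y_l\partial_{y_l}$, $l=1,2$. The argument of Lemma~\ref{lem:inj} then gives the condition $j+2\alpha\ne0$, which holds.

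So all five terms converge. The limiting linear part at the origin commutes with that of $X_0$, and we may take it to be $R_0$.

Project $z,y_1,y_2$ onto the eigenspaces of $R$ with eigenvalues $0,1,-1$, respectively. Over a smaller fixed disc this gives new coordinates, again called $z,y_1,y_2$, in which $R=R_0$. The new $z$ converges up to degree two in $y$, and the new $y$ up to degree three. The limiting change is tangent to the identity. With $u=y_1y_2$, the field $X$ induces the planar system
\begin{equation}\label{planar}
\dot z=F(z)+S(z)u+O(u^2),\qquad \dot u=\tau(z)u+H(z)u^2+O(u^3).
\end{equation}
The functions $S,\tau,H$ converge, and $\tau(\pm\sigma)=\tau_\pm$. In the limit,
\[
S(0)=s,\qquad \tau(z)=2\alpha z+O(z^2).
\]

\subsection{The obstruction}
By Lemma~\ref{lem:comm}, $R$ preserves $\Theta$. Hence
\[
\iota_R\Theta=r(z)u^j(1+v(z)u+\cdots)\,\d z\wedge\d u,
\]
where $j\in\Z$ and $r\not\equiv0$, $v$ are meromorphic. This form is invariant under \eqref{planar}. The first two orders in $u$ give
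\[
F\frac{r'}{r}+(j+1)\tau+F'=0,\qquad
Fv'+\tau v+S\frac{r'}{r}+S'+(j+2)H=0 .
\]
If $j=-2$, the residues in the first equation give $\tau_\pm/\lambda_\pm\in\Z$, contrary to (W). So we may put $a=(Fv+S)/(j+2)$. The two equations then yield
\begin{equation}\label{beq}
Fa'+(\tau-F')a=S\tau-FH .
\end{equation}
The unknown exponent $j$ has disappeared.

The function $a$ can have poles only at $\pm\sigma$. A pole of order $l$ there would give $\tau_\pm/\lambda_\pm=l+1$, so $a$ is holomorphic. Since $2\alpha\notin\Z_{\le2}$, the limit of the operator in \eqref{beq} is injective. By Lemma~\ref{lem:cpt} we may assume that $a$ converges. The coefficient of $z$ in the limiting equation gives $a(0)\to\alpha s/(\alpha-1)$, and therefore
\[
a(0)-S(0)\to\frac{s}{\alpha-1}\ne0 .
\]

Finally, evaluate \eqref{beq} at $z=0$ for finite $k$. Since $F(0)$ and $F'(0)$ are $O(\sigma^2)$, we get $\tau(0)(a(0)-S(0))=O(\sigma^2)$. Also $\tau(0)=2\nu(X)+O(\sigma^2)$ and $\mu(X)/\sigma^2\to-1$. Hence $\nu(X_k)=O(\mu(X_k))$, a contradiction.\qed

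\section{Proof of Theorem~\ref{thm:dH}}

Suppose that $X_k\to X_0$ are real, nonresonant and integrable, with slopes in $K$. Let $\nu_j/\delta\to\hat\nu_j$, and put $\rho=\hat\nu_2/\hat\nu_1$ and $\kappa=\omega_2/\omega_1$. After interchanging the indices $1$ and $2$ if necessary, we have
\begin{equation}\label{node}
\rho>\kappa\quad\text{or}\quad\rho<c .
\end{equation}
For $\rho>0$ this follows from $\rho\ne\kappa$. For $\rho<0$ it fails for both orderings only if $c\le\rho$ and $b\le1/\rho$, that is, only if $\rho\in J$.

\subsection{The return map}
Scale all four variables by $\sqrt\delta$. The terms $O(|w|^4)$ then contribute $O(\delta^{3/2})$ on compact sets. On the section $\{w_1=1\}$ use the coordinates $z=w_1^*$ and $y=(w_2,w_2^*)$, and put $u=y_1y_2$. Let
\[
m_j=\hat\nu_j+c_{j1}z+c_{j2}u,\qquad m_j^*=\hat\nu_j+\bar c_{j1}z+\bar c_{j2}u .
\]
Let $h=2\pi\delta/\omega_1$ and $\varphi=2\pi\omega_2/\omega_1$, computed with the frequencies of $X_k$. The complex return time is $(2\pi+ihm_1)/\omega_1+o(h)$. So, uniformly on compact sets, the return map is
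\begin{equation}\label{g}
g(z,y)=\bigl(z+hP,\ e^{i\varphi}y_1(1+hM_1),\ e^{-i\varphi}y_2(1+hM_2)\bigr)+o(h),
\end{equation}
where
\[
P=2z(\hat\nu_1+a_{11}z+a_{12}u),\qquad M_1=m_2-\kappa m_1,\qquad M_2=m_2^*+\kappa m_1 .
\]
The limits of $1,e^{i\varphi},e^{-i\varphi}$ are distinct, because $2\kappa\notin\Z$. Put $F(z)=P(z,0)$.

By the implicit function theorem, $g$ has fixed points with $y=o(h)$ near the two zeros $0$ and $-\hat\nu_1/a_{11}$ of $F$. The logarithms of the moduli of their multipliers, divided by $h$, tend respectively to
\[
(2\hat\nu_1,\ \hat\nu_2-\kappa\hat\nu_1,\ \hat\nu_2+\kappa\hat\nu_1),\qquad
(-2\hat\nu_1,\ \hat\nu_2-c\hat\nu_1,\ \hat\nu_2-c\hat\nu_1).
\]
By \eqref{node}, at one of the two points all three numbers have the same sign. Call this point $p$ and the other one $p'$. We assume that $p$ is attracting; otherwise use $g^{-1}$, which has the same form. Let $I$ be the real segment joining the two zeros of $F$. Its interior is an orbit of $\dot z=F(z)$.

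A nonconstant first integral of $X$ would restrict to a nonconstant invariant of $g$. By Lemma~\ref{lem:nr}(ii), $q=4$. Projecting $Y_1,\dots,Y_4$ to the section along $X$ gives a space $\g$ of $g$-invariant meromorphic fields of generic rank three. Lemma~\ref{lem:nr}(ii) applies to it at both $p$ and $p'$.

\subsection{An invariant curve through both fixed points}
At either fixed point, take affine coordinates that diagonalize the linear part. Then $g(v)=\Lambda v+hN(v)$, where $N=O(|v|^2)$ uniformly and $\Lambda=\operatorname{diag}(\Lambda_0,\Lambda_1,\Lambda_2)$ with $\Lambda_0\to1$. For all $j\ge2$,
\[
|\Lambda_0^j-\Lambda_0|\ge h/C,\qquad |\Lambda_0^j-\Lambda_l|\ge1/C\quad(l=1,2).
\]
The first bound follows from the moduli. For the second, $\Lambda_0^j$ is close to $1$ when $jh$ is small, and its modulus is bounded away from $1$ otherwise.

We solve $g(\Gamma(x))=\Gamma(\Lambda_0x)$ for $\Gamma(x)=(x,0,0)+\sum_{j\ge2}\Gamma_jx^j$. By the two bounds, this equation is a contraction in the norm $\sum|\Gamma_j|r^j$ for a small fixed $r$. We obtain invariant curves $W\ni p$ and $W'\ni p'$ that are graphs $y=O(h)$ over fixed discs. By uniqueness of $\Gamma$, they are the $\Lambda_0$-axes of the linearizing coordinates.

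Choose a fixed ball $\mathcal B$ about $p$, in the diagonalizing coordinates, which $g$ contracts injectively and which is much smaller than $W$. An orbit in $\mathcal B$ that eventually lies on $W$ then lies on $W$ from the start. The linearizing coordinates at $p$ extend injectively to $\mathcal B$ by $\xi=\Lambda^{-j}\xi\circ g^j$.

By \eqref{g}, during $O(1/h)$ iterations an orbit with $y=o(1)$ keeps $y=o(1)$ and follows the flow of $\dot z=F(z)$. So iteration extends $W'$ to a graph $y=o(1)$ over a fixed neighborhood of a subsegment of $I$. We can arrange that the part of this graph over a fixed disc $D_*$ lies in $\mathcal B\setminus\{p\}$.

The space $\g$ is tangent to $W'$, so this part lies on a coordinate axis at $p$. Suppose that it is the $\Lambda_l$-axis with $l=1$ or $2$. Then the corresponding coordinate is a univalent function of $z\in D_*$ without zeros. By Koebe's one-quarter theorem, its logarithmic derivative is bounded on a smaller disc. Since $g$ moves $z$ by $O(h)$, we get $\Lambda_l=1+O(h)$, which is false.

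Hence $W'$ continues into $W$. Together they form an invariant graph $y=\chi(z)=o(1)$ over a fixed neighborhood $V$ of $I$. The invariance equation and Cauchy's estimate give
\[
\bigl(1-\operatorname{diag}(e^{i\varphi},e^{-i\varphi})\bigr)\chi=o(h)
\]
after shrinking $V$. So $\chi=o(h)$, and subtracting $\chi$ from $y$ preserves the form \eqref{g}. The axis is now invariant. Let $g_0$ be the restriction of $g$ to it.

\subsection{The obstruction}
If $V$ is thin enough, every point of the axis converges to $p$ in forward time or to $p'$ in backward time. So $\g$ is holomorphic along the axis. As in Section~4, it contains a field $E$ to which Lemma~\ref{lem:zeta} applies, and $\zeta\circ g=g_0(\zeta)$.

Let $B(z)$ be the normal derivative of $g$ along the axis. The terms of degree $m$ in this identity have the form
\begin{equation}\label{diff}
\zeta_m(g_0(z),B(z)y)-g_0'(z)\zeta_m(z,y)=r_m(z,y).
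\end{equation}
By \eqref{g}, $r_1=o(h)$. Moreover $r_2=-2ha_{12}zu+o(h)$, provided that $\zeta_1\to0$.

Choose thin neighborhoods $V''\Subset V'\Subset V$ of $I$. We can do this so that the flow of $F$, forward or backward, takes each point of $\overline{V'}$ into $V''$ in bounded time, within a compact subset of $V$. Up to $O(h)$, the matrix $B$ is unitary and $g_0'=1$. Iterating \eqref{diff} $O(1/h)$ times therefore gives
\begin{equation}\label{prop}
\sup_{V'}|\zeta_m|\le C\Bigl(\sup_{V''}|\zeta_m|+h^{-1}\sup|r_m|\Bigr).
\end{equation}

If $\sup_{V''}|\zeta_1|$ did not tend to $0$, we could divide by it and apply \eqref{prop} and Montel's theorem. The limit would be a nonzero linear form invariant under the limit of $\operatorname{diag}(e^{i\varphi},e^{-i\varphi})$. There is none, so $\zeta_1\to0$ on $V'$. We now repeat the choice of neighborhoods with $V'$ in place of $V$.

Let $N_k=\max(1,\sup_{V''}|\zeta_2|)$ and $\theta=\lim1/N_k$. By \eqref{prop}, we may assume that $\zeta_2/N_k$ converges on $V'$. The limit is invariant under the rotation. Since $2\kappa\notin\Z$, it has the form $a(z)u$. By the choice of $N_k$, either $\theta\ne0$ or $a\not\equiv0$.

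Take the coefficient of $u$ in \eqref{diff}, divide by $2hN_k$, and pass to the limit. Since $M_1+M_2=2(\hat\nu_2+a_{21}z)$ on the axis, we obtain
\begin{equation}\label{last}
z(\hat\nu_1+a_{11}z)a'+\bigl(\hat\nu_2-\hat\nu_1+(a_{21}-2a_{11})z\bigr)a=-\theta a_{12}z .
\end{equation}
As $a_{12}\ne0$, we have $a\not\equiv0$ in all cases.

The function $a$ is holomorphic near $I$, which contains both finite singular points of \eqref{last}. So it is entire. Infinity is a regular singular point, so $a$ is a polynomial, say of degree $l$. The left side of \eqref{last} has degree exactly $l+1$, because $l+c-2\ne0$. Hence $l=0$. The constant term now gives $\hat\nu_1=\hat\nu_2$, contrary to $1\notin K$.\qed

\section{Proof of Corollary~\ref{cor}}

It is enough to show that no resonance relation holds identically in the parameters.

\smallskip
(i) The function $\mu$ is a unit times $\sigma^2$. So $(\sigma,\nu)$ are coordinates on a double cover of the parameter plane, and the eigenvalues at $p_+$ are holomorphic in them. Suppose that $\sum m_j\lambda_j\equiv0$, with $\lambda_1,\lambda_2,\lambda_3$ near $0,i\omega,-i\omega$. At the origin, independence gives $m_2=m_3$ and $m_j=0$ for $j\ge4$. Thus $m_1\lambda_++m_2\tau_+\equiv0$. On $\sigma=0$ we have $\lambda_+=0$ and $\tau_+=2\nu$, so $m_2=0$ and then $m_1=0$.

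For $m\ne0$, the product of $\sum m_j\lambda_j$ over $p_+$ and $p_-$ is therefore a nonzero holomorphic function of $(\mu,\nu)$. The zero sets of these countably many functions contain all resonant values. Theorem~\ref{thm:fH} applies to the rest.

\smallskip
(ii) Enlarge $K$ to a finite union of admissible intervals. The multipliers are analytic in each of the resulting sectors. Suppose that $\Lambda_0^{m_0}\Lambda_1^{m_1}\Lambda_2^{m_2}\equiv1$ in a sector. Letting $\delta\to0$ gives $m_1=m_2$, since $\kappa\notin\Q$. By \eqref{g}, the first order in $h$ then gives
\[
m_0\hat\nu_1+m_1\hat\nu_2=0\qquad\text{or}\qquad -m_0\hat\nu_1+m_1(\hat\nu_2-c\hat\nu_1)=0,
\]
according to the fixed point. This holds for an interval of slopes, so $m=0$. The second return map is treated in the same way, and Theorem~\ref{thm:dH} applies.\qed

\begin{remark}\label{rmk}
Some hypotheses of the kind we impose are necessary.
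\begin{enumerate}
\item[\rm(i)] Let $\nu=0$ and $\alpha=j/l\in\Q\setminus\{0,1\}$. Then \eqref{fH} commutes with $R_0$ and has the first integral
\[
\Bigl(z^2+\mu+\frac{su}{1-\alpha}\Bigr)^ju^{-l},\qquad u=y_1y_2,
\]
so it is integrable. Hence, for every real $\alpha$, the system \eqref{fH} with $\mu=\nu=0$ is a limit of integrable systems. One can delete neither the nonresonance in Theorem~$\ref{thm:fH}$ nor the condition $|\nu|>C|\mu|$ in Theorem~$\ref{thm:res}$.
\item[\rm(ii)] Let $\alpha=1/2$ and $\beta=0$. Then the system induced by \eqref{fH} in $(z,u)$ is a projective vector field. For generic $(\mu,\nu)$ it commutes with a second, independent one, which lifts to a rational field commuting with \eqref{fH} and with $R_0$. So \eqref{fH} is integrable, and some restriction on $\alpha$ is needed in Theorem~$\ref{thm:fH}$. We do not claim that every value with $2\alpha\in\Z_{\le2}$ must be excluded.
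\end{enumerate}
\end{remark}

\end{document}
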